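\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Elliptic Flow from Time-Reversed Jet Quenching: An All-Order Relation
within Perturbative QCD Parton Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that one set of perturbative QCD interactions can produce both
jet quenching and elliptic flow. We derive the relation between the two for
gluons with energies well above the temperature. Their distribution in a flowing
plasma equals the mean Boltzmann factor of the energy that a jet would deposit
when sent backwards along the same trajectory. This sums the leading
large-momentum viscous corrections to all orders in gradients. The sum is
positive and convergent, and its argument is fixed by the depth-integrated
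nuclear modification factor, independently of the coupling. For the standard
simplified splitting kernel, the nonlinear high-energy transport equation is
solved exactly for any temperature and flow profile. The elliptic flow $v_2(p_T)$
becomes the flow anisotropy averaged over the energy deposition profile of the
jet.
\end{abstract}
\maketitle

Nuclear collisions at RHIC revealed that partons with high transverse momentum
are strongly suppressed \cite{RHIC} and that the bulk of the matter flows almost
like an ideal fluid \cite{Huovinen}. The first effect is measured by the nuclear
modification factor $R_{AA}$, the second by the elliptic flow $v_2$. In a weakly
coupled quark-gluon plasma both have to come from the same collision term.

Elastic parton cascades need very large cross sections to generate the flow
\cite{Molnar}. Fochler, Xu and Greiner \cite{FXG} showed that bremsstrahlung
changes this. In their cascade BAMPS, the interactions that build up a sizeable
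$v_2$ also give a gluonic $R_{AA}\approx0.053$. The Landau-Pomeranchuk-Migdal
(LPM) effect was modelled there by a cutoff. Later work added quarks, a running
coupling and a corrected matrix element \cite{Uphoff}, or coupled parton
transport to hydrodynamics and coalescence \cite{Zhao}. Recently the linearized
QCD kinetic theory has been recast as a parton shower \cite{Soudi}. In all these
studies the connection between flow and quenching is obtained numerically.

Analytically, the shear viscosity has been estimated from the jet transport
coefficient $\hat q$ \cite{MMW}. The result closest to ours is that of Dusling,
Moore and Teaney \cite{DMT}. They found that radiative energy loss fixes the
first viscous correction to the distribution function at large momentum,
$\delta f/f_{\rm eq}\propto p^{3/2}/\sqrt{\hat q}$. This correction becomes of
order one just where flow gives way to quenching, and it then makes $f$ negative
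in some directions. Positive replacements are in use \cite{Ansatz}, but they are
not derived from the QCD collision term.

In this Letter we ask what replaces that formula when the correction is not
small. We find that the full answer is still determined by jet quenching, through
the event-by-event energy deposition of a jet.

We use the effective kinetic theory of gluons \cite{AMY}. The temperature $T$ and
the fluid velocity $\mathbf v$ are taken as given by hydrodynamics, and gluons
stream freely after freeze-out. Consider a straight ray with direction
$\hat{\mathbf p}$ and let $E$ be the laboratory energy. For hard gluons, local
equilibrium is
\begin{equation}
f_{\rm eq}=e^{-bE},\qquad b=\frac wT,\qquad
w=\gamma(1-\mathbf v\cdot\hat{\mathbf p}).
\end{equation}
Along the ray the Boltzmann equation reads
\begin{align}
\frac{df}{dt}&=\frac12\int_0^1\! dx\,\Gamma(x,E)\,[f_1f_2-f(1+f_1+f_2)]
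\nonumber\\
&+\int_0^1\!\frac{dx}{x^3}\,\Gamma\Big(x,\frac Ex\Big)
[f_+(1+f+f_k)-ff_k]+C_{\rm el}.
\label{eq:B}
\end{align}
The subscripts $1$, $2$, $+$ and $k$ denote the energies $xE$, $(1-x)E$, $E/x$
and $E/x-E$, and $C_{\rm el}$ is the elastic term. For hard daughters the LPM
rate is, at leading logarithmic accuracy \cite{LPM},
\begin{equation}
\Gamma=\ab\sqrt{\frac{w\hat q}{E}}\,K(x),\qquad
K=\frac{(1-x+x^2)^{5/2}}{[x(1-x)]^{3/2}},
\label{eq:rate}
\end{equation}
with $\ab=3\alpha_s/\pi$. The factor $w$ converts the rate from the fluid rest
frame. We measure distance backwards along the ray by the optical depth
\begin{equation}
z=\sqrt\pi\int_t^{t_{\rm fo}}dt'\,\ab\sqrt{w\hat q}\,.
\end{equation}
Thus $z=0$ at freeze-out and $z=Z$ at the initial time. The profile $b(z)$ is
assumed positive and Lipschitz continuous.

The initial state is local equilibrium plus dilute minijets, and accordingly
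$f=f_{\rm th}+f_{\rm jet}$. We treat $f_{\rm th}$ first. Its initial condition is
equivalent to continuing $b(z)$ as a constant for $z>Z$.

Let $\ell=\sqrt{T/\hat q}/\ab$ be the thermal relaxation length, and let the
Knudsen number $\Kn=\epsilon^3$ be $\ell$ times the relative gradient of
$u^\mu/T$. The first viscous correction is of order $\Kn\,(E/T)^{3/2}$. We
therefore take $E\sim T/\epsilon^2$, distances of order $\ell/\epsilon$, and
$F=f/f_{\rm eq}$ of order one. After division by $f_{\rm eq}$, the terms of
Eq.~(\ref{eq:B}) have the following sizes, up to logarithms.

(i) The left side, $dF/dt-EF\,db/dt$, is of order $\epsilon/\ell$. So is the
first integral when both daughters are hard. Bose factors are negligible there.

(ii) Processes involving a thermal parton occur at a rate $1/\ell$, but their
equilibrium part cancels by detailed balance. What remains is proportional to the
change of $F$ under an energy shift of order $T$, to the departure of the thermal
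parton from equilibrium, or to the squared deflection angle. These are of order
$\epsilon^2$, $\epsilon^3$ and $\epsilon^4$. Elastic collisions that transfer a
finite fraction of $E$ have a rate $\epsilon^2/\ell$.

(iii) The second integral with a hard third gluon is suppressed by the Boltzmann
factor of that gluon.

Only (i) survives at leading order. Extending it to the end points in $x$ makes
an error of the size of (ii), so that
\begin{equation}
-\partial_zf=\frac1{2\sqrt{\pi E}}\int_0^1dx\,K(x)\,[f_1f_2-f].
\label{eq:red}
\end{equation}
At $E\sim T$ hydrodynamics requires $F-1=O(\epsilon^3)$. A term in $F$ linear in
$E$ would be of order $\epsilon^2$ there and is excluded. The solution of
Eq.~(\ref{eq:red}) must hence obey
\begin{equation}
f=1-b(z)E+o(E)\qquad (E\to0).
\label{eq:bc}
\end{equation}
The neglected terms are of relative order $\sqrt{T/E}$, as in Ref.~\cite{DMT},
where the linearized form of Eq.~(\ref{eq:red}) was used. At larger energies they
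stay small as long as $u^\mu/T$ changes by a small fraction over the depth
probed, which holds for $E\ll T/\Kn$. This reduction is a power counting and not
a mathematical limit theorem. Unless stated otherwise, the results for
$f_{\rm th}$ below are exact consequences of Eqs.~(\ref{eq:red}) and
(\ref{eq:bc}).

We now turn to the energy loss of a jet. Let a gluon of energy $E$ start at $z=0$
and move towards larger $z$. It splits with probability
$K\,dx\,dz/(2\sqrt{\pi E})$, and its daughters evolve independently in the same
way. Since the rate grows as the energy falls, the whole energy reaches $E=0$
within a finite depth. This represents deposition in the medium \cite{BMSS,BIM}.
Let $\Delta(z)$ be the energy deposited up to the depth $z$ in one event, and let
$P(z)=\langle d\Delta/dz\rangle/E$ be the mean profile. Its moments are those of
the lifetime of a tagged fragment in a self-similar fragmentation of index
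$-1/2$. They are known \cite{Bertoin}:
\begin{align}
\int_0^\infty\! dz\,z^mP(z)&=\frac{m!\,(\pi E)^{m/2}}
{I(\frac12)I(1)\cdots I(\frac m2)},\label{eq:mom}\\
I(q)&=\int_0^1dx\,K(x)\,x\,(1-x^q).
\end{align}
In particular, the mean stopping depth is $\bar z=\sqrt{\pi E}/I(\frac12)$.

Our main result is that the distribution at freeze-out is
\begin{equation}
f_{\rm th}(E)=\big\langle e^{-W}\big\rangle,\qquad
W=\int_0^\infty b(z)\,d\Delta(z),
\label{eq:main}
\end{equation}
where the average is over these jets. If the jet stopped at once, $W$ would be
$b(0)E$ and Eq.~(\ref{eq:main}) would be the Cooper-Frye distribution of ideal
hydrodynamics. In general, each portion of energy carries the Boltzmann factor of
the place where the reversed jet leaves it.

To prove Eq.~(\ref{eq:main}), let $G(E,z)$ be $\langle e^{-W}\rangle$ for a jet
started at the depth $z$. After a splitting, $W$ is the sum of two independent
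contributions. Conditioning on the first interval $dz$ gives
\[
G(E,z)=G(E,z+dz)+\frac{dz}{2\sqrt{\pi E}}\int_0^1\!dx\,K\,[G_1G_2-G],
\]
which is Eq.~(\ref{eq:red}). By scaling, $W$ is distributed as
$E\int b(z+\sqrt E\,y)\,d\Delta_1(y)$, where $\Delta_1$ belongs to a jet of unit
energy. Hence $G$ is Lipschitz in $E$, and the integral converges at its end
points. Also $\langle|W-b(z)E|\rangle=O(E^{3/2})$, which gives
Eq.~(\ref{eq:bc}). For $z\ge Z$ one has $W=b(Z)E$, which is the initial
condition.

For uniqueness, let $f$ and $\tilde f$ be two solutions with values in $[0,1]$,
and put $U=(f-\tilde f)/E$. Then
\[
-\partial_zU=\frac1{2\sqrt{\pi E}}\int_0^1\!dx\,K\,
[xU_1f_2+(1-x)U_2\tilde f_1-U].
\]
By Eq.~(\ref{eq:bc}), $U\to0$ as $E\to0$. On any interval
$0<E\le E_{\max}$, a nonzero $|U|$ therefore attains its maximum at a positive
energy. At that energy the bracket vanishes or has the sign opposite to $U$. The
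maximum cannot grow as $z$ decreases. It is zero at $z=Z$, so $U=0$, which
completes the proof.

The proof does not use the detailed form of $K$. The equation for $G$ is the
known one for the generating functional of the cascade \cite{BDIM}, and solving a
nonlinear equation by a branching process is an idea of McKean \cite{McKean}. The
new point is that the hard tail of the \emph{medium} obeys this equation, with
mergings playing the part of the splittings of the jet.

Jensen's inequality can be applied either to the event average or to the
normalized measure $d\Delta/E$ within one event. This gives
\begin{equation}
\exp\Big[-E\!\int\! dz\,P\,b\Big]\le f_{\rm th}(E)\le\int\! dz\,P\,e^{-Eb}.
\label{eq:bounds}
\end{equation}
The mean energy loss profile thus bounds the spectrum from both sides for any
flow. The upper bound has the form of a relaxation time solution, with $P$ in
place of the exponential. Such a description can only overestimate the yield,
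even when its stopping profile is the correct one.

For a constant gradient, $b=b_0-cz$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
f_{\rm th}=e^{-b_0E}\F(\xi),\quad \F(\xi)=\langle e^{\xi A}\rangle,\quad
\xi=cE\bar z.
\label{eq:F}
\end{equation}
Here $A=\int z\,d\Delta/(E\bar z)$ has mean one and a distribution independent of
$E$. The function $\F$ is positive and logarithmically convex, and
$\F\ge e^\xi$.

Write $\F=\sum_m\F_m\xi^m$. Jensen's inequality and Eq.~(\ref{eq:mom}) give
\[
\F_m=\frac{\langle A^m\rangle}{m!}\le\prod_{j=1}^m\frac{I(\frac12)}{I(\frac j2)}.
\]
For the simplified kernel $K_0=[x(1-x)]^{-3/2}$ one has
$I_0(q)=2\sqrt\pi\,\Gamma(q+\frac12)/\Gamma(q)$, where $\Gamma$ is now Euler's
function. Since $I\ge(3/4)^{5/2}I_0$ grows like $\sqrt q$, the series converges
for every $\xi$. It collects the terms $[\Kn\,(E/T)^{3/2}]^m$ of the gradient
expansion. Inserting it into Eq.~(\ref{eq:red}) yields $\F_0=\F_1=1$ and
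\begin{equation}
I\big(\tfrac{3m}2-1\big)\F_m=I\big(\tfrac12\big)\F_{m-1}
+\frac12\sum_{j=1}^{m-1}J_{j,m-j}\F_j\F_{m-j},
\label{eq:rec}
\end{equation}
with $J_{j,l}=\int_0^1dx\,K\,x^{3j/2}(1-x)^{3l/2}$. This is Bertoin's recursion
for the moments of the area of a fragmentation \cite{Bertoin}.

\begin{table}[t]
\caption{Integrals and coefficients for the QCD kernel $K$ and the simplified
kernel $K_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $K$ & $K_0$\\ \hline
$I(1/2)$ & 1.4859 & $2$\\
$I(2)$ & 3.4395 & $3\pi/2$\\
$I(7/2)$ & 4.7571 & $32/5$\\
$I(6)$ & 6.516 & $693\pi/256$\\
$J_{1,1}$ & 0.6435 & $1$\\
$J_{1,2}$ & 0.2637 & $2/5$\\
$\F_2$ & 0.5256 & $5/(3\pi)$\\
$\F_3$ & 0.1933 & $5/(8\pi)$
\end{tabular}
\end{ruledtabular}
\end{table}

Expanding $[1-x(1-x)]^{5/2}$ in powers of $x(1-x)\le1/4$ turns each integral into
a rapidly convergent series of beta functions. The values are listed in
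Table~\ref{tab}. For the QCD kernel,
\begin{equation}
\ln\F=\xi+0.026\,\xi^2+0.001\,\xi^3+\dots
\label{eq:cum}
\end{equation}

In the fluid rest frame, conformal hydrodynamics gives
$db/dt=-\hat p^i\hat p^j\langle\partial_iv_j\rangle/T$, where the brackets denote
the symmetric traceless part. Therefore
\begin{equation}
\xi=-\frac{0.705\,p^{3/2}}{\alpha_sT\sqrt{\hat q}}\,
\hat p^i\hat p^j\langle\partial_iv_j\rangle .
\end{equation}
The term linear in $\xi$ reproduces the result of Ref.~\cite{DMT}, including its
coefficient $0.7$. The higher terms are needed early. For $\alpha_s=0.3$,
$\hat q=9T^3$ and Bjorken expansion at $tT=5$, a transverse gluon reaches $\xi=1$
at $p\approx7T$. At $\xi=2$ the first-order formula gives an enhancement by 3,
whereas $\F\ge7.3$.

The kernel $K_0$ keeps the end-point singularities of $K$ and is the usual choice
for analytic studies of the cascade \cite{BIM,Escobedo}. After normalization to
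the same $\bar z$, its $\F_2$ and $\F_3$ differ from those of $K$ by $1\%$ and
$3\%$. For this kernel we now solve Eq.~(\ref{eq:red}) for an arbitrary profile
$b(z)$.

For $\nu\ge0$ define $h=1-e^{-\nu E}f$ and
\begin{equation}
\Phi(\nu,z)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dE}{E^{3/2}}\,h(E,z).
\end{equation}
Equation (\ref{eq:red}) is unchanged when $f$ is multiplied by $e^{-\nu E}$.
Hence
\[
\partial_z\Phi=\frac1{4\pi}\int_0^\infty\!\frac{dE}{E^2}\int_0^1\!dx\,K_0\,
[h_1h_2-(h_1+h_2-h)].
\]
In the variables $E_1=xE$ and $E_2=(1-x)E$, the first term factorizes and equals
$\Phi^2$.

In the second term put $h=Eg(E)$. By Eq.~(\ref{eq:bc}), $g(0)=\nu+b$, and
$g(\infty)=0$. The scaling form of $W$ shows that $g$ has bounded variation, so
the two integrals can be interchanged. Frullani's formula,
$\int_0^\infty[g(xE)-g(E)]\,dE/E=-g(0)\ln x$, then leaves $g(0)$ times
\[
-\int_0^1dx\,K_0\,[x\ln x+(1-x)\ln(1-x)]=4\pi .
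\]
The transport equation has become a Riccati equation,
\begin{equation}
\partial_z\Phi=\Phi^2-\nu-b(z).
\label{eq:ric}
\end{equation}

The substitution $\Phi=-\psi'/\psi$ gives $\psi''=(\nu+b)\psi$. The initial value
$\Phi=\sqrt{\nu+b(Z)}$ selects the solution that decays at large $z$. Linearizing
Eq.~(\ref{eq:ric}), one finds
\begin{equation}
\delta\Phi(\nu,0)=\int_0^\infty dz\,[\delta\nu+\delta b(z)]\,
\frac{\psi(z)^2}{\psi(0)^2}.
\label{eq:var}
\end{equation}

Let $\lambda_k$ and $\psi_k$ be the eigenvalues and normalized eigenfunctions of
\begin{equation}
H=-\frac{d^2}{dz^2}+b(z),\qquad z>0,\quad\psi_k(0)=0.
\end{equation}
Sums over $k$ include the continuum. Green's identity gives
\begin{equation}
\frac{\psi(z)}{\psi(0)}=\sum_k\frac{\psi_k'(0)\,\psi_k(z)}{\lambda_k+\nu},
\label{eq:green}
\end{equation}
so that $\partial_\nu\Phi=\sum_k\psi_k'(0)^2/(\lambda_k+\nu)^2$ at $z=0$. By
definition, $\partial_\nu\Phi$ is also the Laplace transform of
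$f/(2\sqrt{\pi E})$. Inverting it, we obtain
\begin{equation}
f_{\rm th}(E)=2\sqrt\pi\,E^{3/2}\sum_k\psi_k'(0)^2\,e^{-\lambda_kE}.
\label{eq:exact}
\end{equation}
The inverse slopes of the spectrum are the $1/\lambda_k$ of a Schr\"odinger
problem whose potential is the Doppler-shifted inverse temperature along the ray.
For constant $b$ the spectral density is $\sqrt{\lambda-b}/\pi$, and $e^{-bE}$ is
recovered.

For a constant gradient with $c<0$, the $\psi_k$ are Airy functions. They have
$\psi_k'(0)^2=|c|$ and $\lambda_k=b_0+|c|^{2/3}a_k$, where $-a_k$ are the zeros
of ${\rm Ai}$. Therefore
\begin{equation}
\F(\xi)=4|\xi|\sum_{k\ge1}e^{-a_k(4\xi^2/\pi)^{1/3}}\qquad(\xi<0).
\label{eq:airy}
\end{equation}
At $\xi=-2$ this equals $0.151$, where the first-order formula gives $-1$.

Equation (\ref{eq:airy}) is the known Laplace transform of the area under a
Brownian excursion \cite{Janson}. Indeed, $K_0$ is the kernel of the Brownian
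fragmentation \cite{Bertoin}, and the link between excursions and Riccati
equations is classical \cite{JPY}. This provides an independent check of
Eq.~(\ref{eq:exact}).

We next relate these results to $R_{AA}$. The minijet spectrum
$N=E^2f_{\rm jet}$ falls only like a power. Absorption of thermal gluons is then
subleading, and Eq.~(\ref{eq:B}) reduces to the usual cascade equation
\cite{BIM}. As a function of the traversed depth $Z$,
\begin{equation}
\partial_ZN=\frac1{\sqrt{\pi E}}\int_0^1dx\,K
\Big[\frac{N(E/x)}{\sqrt x}-xN(E)\Big].
\label{eq:jet}
\end{equation}
For an initial spectrum $E^{-s}$, write $N=E^{-s}R_s(E,Z)$. The right side of
Eq.~(\ref{eq:jet}) maps $E^{-s}$ to $-I(s-\frac32)E^{-s-1/2}/\sqrt\pi$, and it
commutes with the evolution. Thus
\begin{equation}
\partial_ZR_s=-\frac{I(s-\frac32)}{\sqrt{\pi E}}\,R_{s+1/2}.
\label{eq:hier}
\end{equation}
For $s>3/2$ this shows that $R_s$ decreases and that $R_{s+1/2}$ is integrable in
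$Z$. Hence $R_s\to0$ at large $Z$ when $s>2$. Taking $s=n-\frac12$ for a spectral
index $n>5/2$, we obtain the escape depth
\begin{equation}
z_{\rm esc}(E)\equiv\int_0^\infty dZ\,R_n(E,Z)=\frac{\sqrt{\pi E}}{I(n-2)}.
\end{equation}
This is the thickness of the surface layer from which the observed jets come. The
corresponding surface bias was seen numerically in Ref.~\cite{FXG}.

The ratio $\bar z/z_{\rm esc}=I(n-2)/I(\frac12)$ is a pure number, equal to
$4.39$ for $n=8$. Converting depths to lengths, the argument of $\F$ is
\begin{equation}
\xi=\frac{I(n-2)}{I(\frac12)}\;E\,\frac{db}{dt}\int_0^\infty dL\,R_{AA}(E,L).
\label{eq:link}
\end{equation}
Here $R_{AA}(E,L)$ is the suppression behind a uniform slab of length $L$ at the
local temperature and velocity. Neither $\alpha_s$ nor $\hat q$ appears.
Together, Eqs.~(\ref{eq:F}) and (\ref{eq:link}) express the leading viscous
corrections of every order through jet quenching and the flow gradient.

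Finally we consider a noncentral collision, to first order in its deformation. We
compare rays that are rotated into each other with the azimuth $\phi$, and write
their profiles as $b=\bar b(z)-2b_2(z)\cos2\phi$. Varying Eq.~(\ref{eq:main})
gives, with $E=p_T$ at midrapidity,
\begin{equation}
v_2^{\rm th}=\int_0^\infty\! dz\,b_2(z)\,D(z),\quad
D=\frac{\langle e^{-W}d\Delta/dz\rangle}{\langle e^{-W}\rangle}.
\label{eq:v2}
\end{equation}
This is the contribution of one family of rays. The families are summed with the
usual Cooper-Frye weights, whose own azimuthal modulation adds to $v_2$ as in
ideal hydrodynamics. The minijets contribute $-\zeta\,\partial\ln R_n/\partial\ln Z$
if their depth varies as $Z(1-2\zeta\cos2\phi)$. The total $v_2$ is the
yield-weighted mean of the two parts.

The profile $D$ is nonnegative and integrates to $E$. Therefore $v_2^{\rm th}$
lies between $E\min b_2$ and $E\max b_2$. Unlike its first-order expansion, it
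cannot become negative if $b_2\ge0$ along the ray. Ideal hydrodynamics
corresponds to a profile $D$ concentrated at $z=0$.

For $K_0$, Eqs.~(\ref{eq:var}) and (\ref{eq:green}) give the profile explicitly:
\begin{align}
D(z)&=\frac{2\sqrt\pi E^{3/2}}{f_{\rm th}(E)}
\int_0^Ed\omega\,\chi(z,\omega)\,\chi(z,E-\omega),\\
\chi(z,\omega)&=\sum_k\psi_k'(0)\,\psi_k(z)\,e^{-\lambda_k\omega}.\nonumber
\end{align}
For constant $\bar b$ this is $D=2z\,e^{-z^2/E}$, the mean deposition profile of
Ref.~\cite{BIM}. In that case $v_2^{\rm th}$ rises as $Eb_2(0)$ and saturates at
$2\int z\,b_2\,dz$, provided this integral is finite.

For either kernel and linear profiles, $\bar b=b_0-cz$ and
$b_2=b_2(0)(1-z/z_2)$, differentiating Eq.~(\ref{eq:F}) gives
\begin{equation}
v_2^{\rm th}=E\,b_2(0)\Big[1-\frac{\bar z}{z_2}\,\frac{\F'(\xi)}{\F(\xi)}\Big].
\label{eq:v2lin}
\end{equation}
The common practice of inserting $f_{\rm eq}(1+\xi)$ into the Cooper-Frye formula
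replaces $\F'/\F$ by $1/(1+\xi)$. Logarithmic convexity implies instead
$\F'/\F\ge1$ for $\xi\ge0$. Along such rays, that practice underestimates the
viscous reduction of $v_2$ by at least a factor $1+\xi$.

The behavior at $\xi\gg1$ follows from a saddle-point evaluation. By the
Feynman-Kac formula, Eq.~(\ref{eq:exact}) is a sum over positive paths
$z(\omega)$ with $z(0)=z(E)=0$ and action $\int_0^E d\omega\,(\dot z^2/4+b)$. For
$\bar b=b_0-cz$ the stationary path is $z=c\,\omega(E-\omega)$. Its height
exceeds the fluctuations by a factor of order $\xi$. It gives
$\ln\F\simeq\xi^2/(3\pi)$ and $D\simeq2/\sqrt{c^2E^2-4cz}$. If the anisotropy is
confined to an outer layer, then
\begin{equation}
v_2^{\rm th}\simeq\frac{2}{cE}\int_0^\infty dz\,b_2(z)
\end{equation}
once the path reaches well beyond that layer, as long as $c^2E^2\ll b_0$. In this
situation the linear rise of $v_2$ ends in a maximum and a $1/p_T$ decrease,
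without any contribution from minijets or coalescence.

In summary, the elliptic flow of hard gluons and jet quenching are two averages
over one LPM cascade. The common origin found numerically in Ref.~\cite{FXG}
becomes the identity (\ref{eq:main}), valid for any medium profile within the
high-energy limit. The first-order result of Ref.~\cite{DMT} is the linear term
of a positive and convergent all-order formula, whose argument is fixed by
$R_{AA}$.

The results are asymptotic. They require $E\gg T$, a formation time short
compared with the distances involved, and a given hydrodynamic background. The
corrections are not negligible at $p\sim10T$, where the numerical first-order
solution grows like $p^{1.38}$ rather than $p^{3/2}$ \cite{DMT}. We have not
compared with data. That will require these corrections, quarks and
hadronization.

\end{document}
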